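\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cubic pairs and the Heawood ball quotient]{Cubic surfaces with a plane and the Heawood ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the seven dimensional moduli space of pairs consisting of a cubic surface and a plane carries a one parameter family of complex hyperbolic structures. For one value of the parameter we prove that the period map extends to an isomorphism from a GIT compactification of this space onto the Baily--Borel compactification of a ball quotient, whose group is the full unitary group of an explicit Gaussian lattice. Marking a point of order two on the Jacobian of the plane section gives a cover of degree $119$ of the ball quotient attached to the Heawood graph. This provides that ball with a modular interpretation and shows that its quotient is unirational.
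\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with a case of the problem of finding moduli spaces behind the exceptional complex hyperbolic reflection groups. Deligne and Mostow \cite{DM} showed that certain GIT quotients of point configurations on the line are Baily--Borel compactifications of ball quotients, and Allcock, Carlson and Toledo \cite{ACT} proved the same for cubic surfaces. Period maps that are open embeddings in ball quotients were also found for plane quartics by Kond\=o \cite{Kondo} and for cubic threefolds in \cite{ACT3,LS3}, and very recently Engel \cite{Engel} gave a birational period map to a twelve dimensional Eisenstein ball quotient. On the other hand, several remarkable ball quotients were discovered through lattices alone. Basak and McCammond \cite{BM} obtain them uniformly from graphs. Over the Eisenstein integers the $12$-gon gives the moduli space of twelve points on a line, and it is contained in the incidence graph of $\PP^2(\mathbb F_3)$, which gives the ball of Allcock's monstrous proposal. Over the Gaussian integers $\G=\Z[i]$ the octagon gives the ball of eight points on a line, and it is contained in the Heawood graph, the incidence graph of $\PP^2(\mathbb F_2)$. The latter gives a lattice $L_H$ of signature $(7,1)$. As far as we know, no moduli space has been attached to $L_H$, and it was not known whether its ball quotient is unirational. We supply such a moduli space and prove unirationality.

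Our moduli space is that of \emph{cubic pairs}, consisting of a cubic surface $S=\{F=0\}$ and a plane $P=\{\ell=0\}$ in $\PP^3$. Its GIT compactifications were described by Gallardo and Martinez-Garcia \cite{GM}. By Looijenga's work on simple elliptic singularities \cite{L78} it is closely related to the mirror arrangement of type $E_6$ on the sixth power of a varying elliptic curve, so what follows is an elliptic counterpart of the theory of Couwenberg, Heckman and Looijenga \cite{CHL}. The closest earlier result is the toric case of type $E_6$ with reflections of order four, which Heckman and Looijenga \cite{HL} relate to Kond\=o's six dimensional ball. Gaussian balls also arise from K3 surfaces with an automorphism of order four \cite{AS}; our proof makes no use of K3 surfaces or of their Torelli theorem.

We begin in Section \ref{sec:hyperbolic} with the periods of the multivalued $3$-form
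\[
\omega=\frac{\Omega}{F^{1+k}\,\ell^{1-3k}},\qquad 0<k<\tfrac13 ,
\]
where $\Omega$ is the standard $3$-form of degree four on $\PP^3$. They are twisted periods in the sense of Givental \cite{Giv}. We show that they define a complex hyperbolic structure on the moduli space of smooth pairs (Theorem \ref{thm:hyperbolic}). Its exponents are $\frac12-k$ where $S$ acquires a node and $2k$ where $P$ becomes tangent to $S$.

In Section \ref{sec:ball} we take $k=\frac14$, so that these exponents are $\frac14$ and $\frac12$. Automorphic forms then pull back to the ring
\[
R=\bigoplus_{j\ge0}\{\mathrm{SL}_4\text{-invariant polynomials of bidegree }(5j,j)\text{ in }(F,\ell)\}.
\]
Comparing a GIT quotient with a Baily--Borel compactification through their polarizations is a method we take from \cite{DM,L03,LS}. Here it only requires us to know that each local monodromy group is finite or fixes an isotropic vector. It shows that $\operatorname{Proj}R$ is a compactified ball quotient.

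In Section \ref{sec:group} we determine the group. The outcome (Theorem \ref{thm:main}) is that the period map extends to an isomorphism
\[
\operatorname{Proj}R\ \cong\ \bigl(\mathrm{PU}(L)\backslash\B^7\bigr)^{*},\qquad
L=D_4^{\oplus3}\oplus\begin{pmatrix}0&2\\2&0\end{pmatrix},
\]
and that $R$ is the ring of automorphic forms for $\mathrm U(L)$. Here $D_4$ is the Gaussian form of the root lattice of that name and the star denotes the Baily--Borel compactification. The lattice $L$ lies in three copies of $L_H$, which correspond to the three points of order two on the Jacobian of $S\cap P$. Hence the moduli space of pairs with such a point is open in the ball quotient of a congruence subgroup of index $119$ in $\mathrm{PU}(L_H)$ (Theorem \ref{thm:heawood}). Our modular interpretation is for this subgroup; we do not describe the fibers of the resulting map of degree $119$ in terms of projective geometry.

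\section{Hyperbolic structures}\label{sec:hyperbolic}

Throughout this section $k$ is a real number with $0<k<\frac13$. In Section \ref{subsec:pairs} we introduce the periods, and in Section \ref{subsec:form} we compute the signature of their Hermitian form. In Section \ref{subsec:torelli} we prove that the period map is a local isomorphism. In Section \ref{subsec:exponents} we describe it along the discriminant.

\subsection{Cubic pairs and their periods}\label{subsec:pairs}

Let $\V$ be the vector space of pairs $(F,\ell)$ of a cubic and a linear form in $x_0,\dots,x_3$. We write $S=\{F=0\}$, $P=\{\ell=0\}$ and $D=S\cap P$.

\begin{definition}
A pair is \emph{smooth} if $S$ is a smooth surface and $D$ is a smooth cubic curve. The smooth pairs form an open set $\V^\circ\subset\V$.
\end{definition}

The complement of $\V^\circ$ is the union of two irreducible hypersurfaces $\Delta_S$ and $\Delta_D$, defined by the discriminants of $S$ and of $D$. Smooth cubic surfaces have finite automorphism groups, so the moduli space $M^\circ$ of smooth pairs is an orbifold of dimension $19+3-15=7$.

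For a smooth pair put $U=\PP^3-(S\cup P)$ and $\phi=(\ell^3/F)^k$, so that $\omega=\phi\,\Omega/(F\ell)$. Let $H$ be the third cohomology group of the complex of forms $\phi\alpha$, with $\alpha$ a regular form on $U$. By \cite{Del} it is dual to $H_3(U,\mathbb L)$, where $\mathbb L$ is the unitary local system spanned by the branches of $\phi$. The monodromy of $\mathbb L$ around $S$ and around $P$ is nontrivial. Hence homology and locally finite homology agree, and a locally finite cycle can be regularized to a compact one. As $U$ is affine, the homology is concentrated in degree three. Since $\chi(U)=1-\chi(S-D)=-8$, we have $\dim H=8$.

The spaces $H$ form a local system on $\V^\circ$, with a flat nondegenerate Hermitian intersection form $\ip{\cdot}{\cdot}$, which we take linear in the first variable. We identify a cycle $\gamma$ with the vector for which $\int_\gamma\alpha=\ip{\alpha}{\gamma}$. After transport to a base point, the class of $\omega$ becomes a multivalued holomorphic map from $\V^\circ$ to a fixed space $H$. It is constant along $\mathrm{SL}_4$-orbits and satisfies
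\begin{equation}\label{eq:homog}
\omega(aF,b\ell)=a^{-1-k}b^{3k-1}\omega(F,\ell).
\end{equation}

\subsection{The Hermitian form}\label{subsec:form}

We use Hodge theory with unitary coefficients \cite{Tim}, see also \cite{EV}. Let $\mathcal L=\phi\,\OO(-S)\cong\OO(-3)$. Its local generators vanish to the orders $1-k$ and $3k$ along $S$ and $P$, and both numbers lie in $(0,1)$. Write $\Omega^p(\log)$ for the sheaf of $p$-forms with logarithmic poles along $S+P$. The theory says that $H$ is the third hypercohomology group of $\Omega^\bullet(\log)\otimes\mathcal L$, and that the filtration by the degree of forms is the Hodge filtration $\mathrm{Fil}^\bullet$ of an orthogonal decomposition
\[
H=\bigoplus_{p+q=3}H^{p,q},\qquad H^{p,q}\cong H^q(\PP^3,\Omega^p(\log)\otimes\mathcal L).
\]
All of $H$ is primitive, so the form is definite on each summand, with a sign that alternates with $p$.

\begin{lemma}\label{lem:signature}
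We have $H=H^{2,1}\oplus H^{1,2}$ with $\dim H^{2,1}=1$, and $\omega\in H^{2,1}$.
\end{lemma}

\begin{proof}
The sheaf $\Omega^3(\log)$ is trivial. Thus $H^{3,0}=H^0(\OO(-3))$ and $H^{0,3}=H^3(\OO(-3))$ vanish, and $\Omega^2(\log)$ is isomorphic to the sheaf $\mathcal T$ of vector fields tangent to $S$ and $P$. The vector fields tangent to $P$ form the bundle $\OO(1)^3$, so there is an exact sequence
\[
0\to\mathcal T\to\OO(1)^3\to\OO_S(3)\to0 .
\]
It gives $H^{2,1}\cong H^1(\mathcal T(-3))\cong H^0(\OO_S)=\C$.

Near a point of $D$ choose coordinates with $S=\{x=0\}$ and $P=\{z=0\}$. Then $\omega=x^{-1-k}g\,dx\wedge\beta$, where $g$ is holomorphic and $\beta=z^{3k-1}dy\wedge dz$. For $\eta=-k^{-1}x^{-k}g\beta$ the form $\omega-d\eta$ lies in $\Omega^3(\log)\otimes\mathcal L$. The same construction applies at the other points of $S$, and away from $S$ we take $\eta=0$. A difference of two such forms $\eta$ is $x^{-k}z^{3k}\alpha$, with $\alpha$ having only a logarithmic pole along $P$. Its differential has no term of order $x^{-1-k}$. Hence $dx\wedge\alpha$ is divisible by $x$, which means that the difference lies in $\Omega^2(\log)\otimes\mathcal L$. So $\omega$ is represented by a \v Cech cocycle in $\Omega^{\ge2}(\log)\otimes\mathcal L$, and $\omega\in\mathrm{Fil}^2=H^{2,1}$.
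\end{proof}

We choose the sign of the form so that it is negative on $H^{2,1}$. Its signature is then $(7,1)$. Let $\B^\bullet\subset H$ be the cone of vectors of negative norm and $\B\subset\PP(H)$ the associated ball.

\subsection{The period map}\label{subsec:torelli}

\begin{theorem}\label{thm:hyperbolic}
The multivalued map $\omega:\V^\circ\to H$ is a submersion with values in $\B^\bullet$. Its projectivization defines a complex hyperbolic structure on the orbifold $M^\circ$.
\end{theorem}

\begin{proof}
Take $\ell=x_0$ and let $f=F(1,x_1,x_2,x_3)$ and $f_j=\partial f/\partial x_j$. For $s\in k+\Z$ and a polynomial $A$ write $[A]_s\in H$ for the class of $Af^{-s}dx_1\wedge dx_2\wedge dx_3$. These classes span $H$. Put $K_s=\{[A]_s\mid\deg A\le3\}$. The derivatives of $\omega$ with respect to the coefficients of $F$ span $K_{2+k}$, so we must show that $K_{2+k}=H$.

Since $D$ is smooth, the leading forms of the $f_j$ are a regular sequence of three quadrics. Hence every $A$ can be written as $A_0+\sum B_jf_j$ with $\deg A_0\le3$ and $\deg B_j\le\deg A-2$, and we can take $A_0=0$ if $A$ lies in the ideal of the $f_j$. Integration by parts gives
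\begin{equation}\label{eq:parts}
s\Bigl[\sum B_jf_j\Bigr]_{s+1}=\Bigl[\sum\partial B_j/\partial x_j\Bigr]_s .
\end{equation}
Let $A$ be homogeneous of degree $a$. Taking $B_j=x_jA$ we find
\[
(a+3-3s)[A]_s=s\Bigl[A\cdot\Bigl(\sum x_jf_j-3f\Bigr)\Bigr]_{s+1}.
\]
The factor $a+3-3s$ is not zero, and the polynomial on the right has degree at most $a+2$. Dividing it by the $f_j$ and using \eqref{eq:parts}, we see that $[A]_s$ is congruent modulo $K_{s+1}$ to a class $[A']_s$ with $\deg A'<a$. By induction all $[A]_s$ lie in $K_{s+1}$.

Conversely, let $\deg A\le3$. As $S$ is smooth, $f$ is invertible modulo the $f_j$. So $A=fA_1+\sum B_jf_j$ with $\deg A_1\le3$ and $\deg B_j\le4$, and \eqref{eq:parts} shows that $[A]_{s+1}\in K_s$. Hence all the $K_s$ coincide and are equal to $H$.

Thus $\omega$ is a submersion. Its image is open and lies in the closure of $\B^\bullet$ by Lemma \ref{lem:signature}, so it lies in $\B^\bullet$. The projectivized map is constant on the orbits of $\mathrm{PGL}_4$. It is therefore a local isomorphism from a seven dimensional slice to $\B$.
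\end{proof}

\subsection{Exponents along the discriminant}\label{subsec:exponents}

At a general point of $\Delta_S$ the curve $D$ is smooth and $S$ has one node. At a general point of $\Delta_D$ the surface $S$ is smooth and $D$ has one node.

\begin{lemma}\label{lem:exponents}
Let $B$ be a small neighborhood of a general point of $\Delta_S$, respectively $\Delta_D$, and let $t$ be a reduced equation of that hypersurface. Put $e=\frac12-k$, respectively $e=2k$. Then on $B$
\[
\omega=\omega_0+t^{e}u\,\delta ,
\]
where $\delta\in H$ has positive norm, $u$ is a holomorphic unit, and $\omega_0$ is a holomorphic map from $B$ to $\delta^\perp\cap\B^\bullet$. In particular a meridian acts as a complex reflection in $\delta$ with eigenvalue $\exp(2\pi ie)$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters there are coordinates on a small ball $W\subset\PP^3$ in which, up to a holomorphic unit, $\omega$ is
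\[
(t-x^2-y^2-z^2)^{-1-k}\,dx\,dy\,dz,\quad\text{respectively}\quad
(t-z-x^2-y^2)^{-1-k}z^{3k-1}\,dx\,dy\,dz .
\]
For these two models Picard--Lefschetz theory \cite{Pham,Giv} says that $H_3(U\cap W,\mathbb L)$ is one dimensional and spanned, for $t>0$, by the regularization $\delta$ of the bounded real chamber. We rescale the chamber to unit size and expand the unit in a power series. Terms that are odd in a squared variable integrate to zero, so $\ip{\omega}{\delta}$ is $t^e$ times a holomorphic function. At $t=0$ this function is a unit times the nonzero number
\[
\frac{\Gamma(-k)\Gamma(\frac32)}{\Gamma(\frac32-k)},\quad\text{respectively}\quad
\frac{\Gamma(-k)\Gamma(3k)}{\Gamma(1+2k)} .
\]

The group $H_3(U,U-W;\mathbb L)$ is dual to $H_3(U\cap W,\mathbb L)$ under the intersection form. Hence the cycles orthogonal to $\delta$ can be moved off $W$. Outside $W$ the family is topologically trivial over all of $B$, so the periods over these cycles are holomorphic on $B$. As $e$ is not an integer, $\delta$ is not one of them. Thus $\ip\delta\delta\ne0$, and we obtain the stated decomposition with $\omega_0:B\to\delta^\perp$ holomorphic.

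The sign of $\ip\delta\delta$ depends only on the local model. There are pairs in which the same model occurs twice, namely a surface with two nodes off $P$, or a smooth surface with $D$ the union of a conic and a secant. Near such a pair we get two orthogonal vectors of this sign. Since the signature is $(7,1)$, the sign is positive.

As $\omega$ is negative, it follows that $\ip{\omega_0}{\omega_0}\le-c|t|^{2e}$ for some $c>0$. Since $e<1$, the map $\omega_0$ has no zero on $t=0$. So it defines a holomorphic map to the closed ball, which by the maximum principle takes its values in $\B$.
\end{proof}

\section{Ball quotient structures}\label{sec:ball}

From now on $k=\frac14$. Meridians of $\Delta_S$ and $\Delta_D$ then act as reflections of order four and two. In Section \ref{subsec:git} we find representatives for the points of $\overline M=\operatorname{Proj}R$, and in Section \ref{subsec:local} we study the monodromy near them. In Section \ref{subsec:automorphic} we deduce that the period map is a finite morphism, and in Section \ref{subsec:uniformization} that it is a uniformization.

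\subsection{Semistable pairs}\label{subsec:git}

A pair is \emph{semistable} if some homogeneous element of $R$ of positive degree does not vanish on it. Give the coordinates integral weights $w_0,\dots,w_3$, and let $w(F)$ and $w(\ell)$ be the least weights of the monomials of $F$ and $\ell$. By the Hilbert--Mumford criterion a pair is semistable if and only if
\begin{equation}\label{eq:HM}
5w(F)+w(\ell)\le4(w_0+w_1+w_2+w_3)
\end{equation}
for all coordinates and weights. If equality holds for a semistable pair, then its parts of least weight form a semistable pair with the same image in $\overline M$.

If $S$ and $D$ have at worst nodes, the pair is stable. Indeed $S$ is then a stable cubic surface, so $4w(F)<3\sum w_j$ for nonconstant weights. Moreover one of the two basic invariants of the plane cubic $D$, which have bidegrees $(4,4)$ and $(6,6)$, is nonzero, so $w(F)+w(\ell)\le\sum w_j$. Hence $M^\circ$ is open in the normal projective variety $\overline M$, and $\Delta_S$ and $\Delta_D$ define two prime divisors that make up its complement.

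\begin{definition}
A pair is \emph{mild} if $D$ is a reduced curve, $S$ has only singularities of type $A_1$ and $A_2$, and those of type $A_2$ do not lie on $P$. The two \emph{special} pairs are
\[
(x_0x_1x_2+x_3^3,\ x_3)\qquad\text{and}\qquad(x_0x_1x_2+(x_1+x_2)x_3^2,\ x_0).
\]
\end{definition}

The next lemma is a small part of the analysis in \cite{GM}. We prove it in the form that we need.

\begin{lemma}\label{lem:git}
Every point of $\overline M$ is the image of a mild pair or of a special pair.
\end{lemma}

\begin{proof}
Let $(F,\ell)$ be semistable. Suppose that $S$ has a singular point at $(1:0:0:0)$ which is not a node, and write $F=x_0q+c$ with $q$ and $c$ forms in $x_1,x_2,x_3$. If $q$ is a multiple of $x_1^2$, the weights $(0,3,2,2)$ violate \eqref{eq:HM}. So we may assume $q=x_1x_2$.

If $x_3^3$ does not occur in $c$, use the weights $(0,2,2,1)$. Then $w(F)=4$, so $w(\ell)=0$ and equality holds in \eqref{eq:HM}. We may therefore replace the pair by $(x_0x_1x_2+(ax_1+bx_2)x_3^2,\,x_0)$. If $a=0$, the weights $(0,2,3,1)$ violate \eqref{eq:HM}, and the case $b=0$ is symmetric. So after rescaling we have the second special pair.

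If $x_3^3$ occurs in $c$, the singularity has type $A_2$. Suppose that it lies on $P$, and use the weights $(0,3,3,2)$. Then $w(F)=6$ and $w(\ell)\ge2$. So equality holds, and the parts of least weight give the first special pair.

We are left with pairs that are mild except that $D$ may be nonreduced. In that case we may assume $\ell=x_0$ and $F=x_1^2m+x_0Q$. For the weights $(2,1,0,0)$ equality holds again, and the part of least weight of $F$ is $x_1^2m'(x_2,x_3)+x_0Q'(x_2,x_3)$. This surface has a singularity at $(1:0:0:0)$ that is neither $A_1$ nor $A_2$, a case already treated.
\end{proof}

\subsection{Local monodromy groups}\label{subsec:local}

The \emph{local monodromy group} of a pair is the image in $\mathrm U(H)$ of $\pi_1(B\cap\V^\circ)$, where $B$ is a small ball around the pair.

\begin{lemma}\label{lem:finite}
The local monodromy group of a mild pair is finite.
\end{lemma}

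\begin{proof}
We may keep $\ell$ fixed. Let $Z$ be the finite set where $S$ or $D$ is singular. We claim that varying $F$ induces a versal deformation of the singularities of $S$ at all points of $Z$ simultaneously, where on $P$ we only allow coordinate changes that preserve $P$. Let $\mathcal K$ and $\mathcal I$ be the kernel and the image of the map $\OO_S(1)^3\to\OO_S(3)$ which differentiates $F$ along vector fields tangent to $P$. The cokernel is the sum of the spaces of first order deformations of the singularities. So it suffices to prove $H^1(\mathcal I)=0$. Since $H^1(\OO_S(1))=0$, this group embeds in $H^2(\mathcal K)$, which is dual to $\operatorname{Hom}(\mathcal K,\OO_S(-D))$. On $S-Z$ we have $\mathcal K=T_S(-\log D)$, so such a homomorphism is a regular $1$-form on $S-Z$. As $S$ has only rational double points, the form extends to the minimal resolution. That surface is rational, so the form is zero and the claim follows.

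Hence $\pi_1(B\cap\V^\circ)$ is the product over $Z$ of the fundamental groups of the discriminant complements in the versal bases. It is enough to see that each factor becomes finite when the meridians of $\Delta_S$ are given order four and those of $\Delta_D$ order two. Recall that for a simple singularity the factor is the Artin group of the same type, with meridians as its standard generators \cite{Bri,AGV}.

At a point off $P$ the type is $A_1$ or $A_2$. We get $\Z/4$ or the group $\langle a,b\mid aba=bab,\ a^4=1\rangle$, which is the Shephard--Todd group $G_8$ of order $96$.

At a point of $P=\{z=0\}$ where $S$ is smooth, $S$ has an equation $z+g(x,y)=0$. Here $g$ defines a singularity of a reduced plane cubic, which is simple. All meridians belong to $\Delta_D$, so we get a finite Weyl group.

At a node of $S$ on $P$ we have Arnold's boundary singularity $C_m$ \cite{Arn}, with equation $xz+y^2+x^m$ and versal deformation $xz+y^2+g(x)$, where $g$ is monic of degree $m$. The surface is singular when $g(0)=0$, and its section $z=0$ is singular when $g$ has a multiple root. The factor is the braid group of $m$ points in $\C^\times$, and we get the wreath product $(\Z/4)\wr\mathfrak S_m$.
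\end{proof}

The four branches of $\phi$ span a local system of $\G$-modules, so $H$ is defined over $\mathbb Q(i)$.

\begin{lemma}\label{lem:isotropic}
The local monodromy group of a special pair fixes a nonzero rational isotropic vector $\rho$. The period $\ip\omega\rho$ extends to a holomorphic unit near the pair.
\end{lemma}

\begin{proof}
We work near $(1:0:0:0)$ in the chart $x_0=1$. For all nearby pairs the Morse lemma with parameters gives coordinates in which $F=g(z)-x^2-y^2$. For the first special pair we can take $z=\ell$, and $g$ is a small perturbation of $z^3$. For the second, $\ell$ is a unit and $g$ is a small perturbation of $-z^4$. Fix a small $\epsilon>0$ and consider only pairs so close to the special one that $g$ has no zero with $\epsilon/2\le|z|\le\epsilon$. Put
\[
\rho_\epsilon=\bigl\{(x,y,z)\ \big|\ |z|=\epsilon,\ (x,y)=\sqrt{g(z)}\,s,\ s\in\mathbb R^2,\ |s|<1\bigr\}.
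\]
This is an oriented open disc bundle over a circle, and it is closed in $U$. On it $F=g(z)(1-|s|^2)$, so $\ell^3/F$ has winding number $0$ in the first case and $-4$ in the second. Hence $\phi$ has a single valued branch on $\rho_\epsilon$, and we obtain a rational cycle $\rho$. It is defined for all nearby pairs, singular or not. So it is fixed by the local monodromy and its period is holomorphic. It is homologous to the disjoint cycle $\rho_{\epsilon/2}$, so $\ip\rho\rho=0$.

At the special pair itself the period is the regularized integral of a unit times $(1-|s|^2)^{-5/4}ds_1\,ds_2\,dz/z$. As $\epsilon\to0$ it tends to $-4\pi\cdot2\pi i$ times the value of the unit at the origin. So it is nonzero for small $\epsilon$, and in particular $\rho\ne0$.
\end{proof}

\subsection{Automorphic forms and invariants}\label{subsec:automorphic}

Let $Y$ be the affine threefold $w^4=F/\ell^3$ over $\PP^3-P$. Then $H_3(U,\mathbb L)$ is an eigenspace of $w\mapsto iw$ on $H_3(Y,\C)$, for a primitive fourth root of unity. The projection of $H_3(Y,\Z)$ to this eigenspace is a monodromy invariant $\G$-lattice $L\subset H$. Put $\Lambda=\mathrm{PU}(L)$ and let $\Gamma\subset\Lambda$ be the projective monodromy group.

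Let $A_j$ be the space of $\mathrm U(L)$-invariant holomorphic functions on $\B^\bullet$ that are homogeneous of degree $-4j$, and let $A=\bigoplus A_j$. We recall the following facts \cite{BB,L03}. The ring $A$ is normal and finitely generated, and $A_j\neq0$ for all large $j$. The variety $X^*=\operatorname{Proj}A$ is the union of $X=\Lambda\backslash\B$ and finitely many cusps, one for each orbit of rational isotropic lines. Let $\Lambda_\rho$ be the stabilizer of such a line $\C\rho$. Then $\Lambda_\rho\backslash\B$ is a finite quotient of the punctured unit disc bundle in a negatively curved line bundle on an abelian variety. Adding one point for the zero section gives a relatively compact open set $\Sigma_\rho=\{\nu<1\}$ in a normal affine cone, where $\nu$ is continuous and plurisubharmonic. The map $\Sigma_\rho\to X^*$ sends the vertex to the cusp of $\rho$ and all other points into $X$. The functions $\Phi(x)\ip x\rho^{4j}$, for $\Phi\in A_j$ and $j>0$, are holomorphic on $\Sigma_\rho$ and have no common zero.

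\begin{proposition}\label{prop:finite}
The substitution $\Phi\mapsto\Phi(\omega)$ is a graded homomorphism $A\to R$. It defines a finite surjective morphism $\wp:\overline M\to X^*$ which extends the period map and sends mild semistable pairs into $X$.
\end{proposition}

\begin{proof}
For $\Phi\in A_j$ the function $\Phi(\omega)$ is single valued on $\V^\circ$. By Lemma \ref{lem:exponents} it extends across the general points of the discriminant, and hence to all of $\V$. It has bidegree $(5j,j)$ by \eqref{eq:homog}, so it is a polynomial and lies in $R$. We show that these polynomials, for $j>0$, have no common zero at a mild or special pair.

Let $B$ be a small ball around a mild pair. By Lemma \ref{lem:finite} the map $\omega$ becomes single valued on a normal finite branched cover $B'\to B$. By Lemma \ref{lem:exponents} it extends, with values in $\B^\bullet$, to the complement of a subset of codimension two. So it extends holomorphically to $B'$. Fix $n\in\B^\bullet$. The function $\ip\omega n$ has no zero in codimension one and therefore no zero at all. Thus $\omega$ defines a holomorphic map from $B'$ to the closed ball, and by the maximum principle $\omega(B')\subset\B^\bullet$. Some $\Phi$ is nonzero at the resulting point.

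Let now $B$ be a small ball around a special pair, and take $\rho$ from Lemma \ref{lem:isotropic}. The period map gives a single valued holomorphic map $B\cap\V^\circ\to\Sigma_\rho$. It is bounded, so it extends to $B$, and the maximum principle for $\nu$ shows that the extension has its values in $\Sigma_\rho$. Since $\ip\omega\rho$ is a unit on $B$, some $\Phi(\omega)$ is nonzero at the special pair.

By Lemma \ref{lem:git} the elements of positive degree in the image of $A$ have no common zero on $\operatorname{Proj}R$. So $R$ is finite over that image and $\wp$ is a finite morphism. Both varieties have dimension seven, so it is surjective.
\end{proof}

\subsection{Uniformization}\label{subsec:uniformization}

\begin{proposition}\label{prop:uniform}
The group $\Gamma$ has finite index in $\Lambda$, and the period map extends to an isomorphism $\overline M\cong(\Gamma\backslash\B)^*$. Every cusp of $\Gamma$ is the image of a special pair.
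\end{proposition}

\begin{proof}
Choose a torsion free normal subgroup $\Lambda'\subset\Lambda$ of finite index. Put $X'=\Lambda'\backslash\B$ and $M=\wp^{-1}(X)$, and let $M'$ be the normalization of the reduced fiber product $M\times_XX'$. It is finite over the smooth variety $X'$, and $\Lambda/\Lambda'$ acts on it with quotient $M$. We claim that $M'\to X'$ is unramified along every prime divisor $E'\subset M'$.

The image $E\subset M$ of $E'$ is Cartier at its general point, so it is dominated by a prime divisor $\mathcal E$ of the semistable locus in $\V$. Let $B$ be a small ball around a general point of $\mathcal E$. If $\mathcal E$ meets $\V^\circ$, put $B'=B$. Otherwise let $B'\to B$ be the cyclic cover on which $t^e$ is a coordinate, in the notation of Lemma \ref{lem:exponents}; this makes sense since $e=\frac14$ or $\frac12$. A branch of the period map, composed with a suitable element of $\Lambda$, defines a map $B'\to M'$ that sends the preimage $\mathcal E'$ of $\mathcal E$ onto an open subset of $E'$. Let $g$ be a reduced local equation of the divisor in $X'$ that is the image of $E'$. It suffices to show that the pullback of $g$ to $B'$ vanishes to order one along $\mathcal E'$. In the first case this holds because $B'\to X'$ is a submersion. In the second case the image of $E'$ is a divisor contained in the mirror $\delta^\perp$. So we may take $g(x)=\ip x\delta/\ip xn$ with $n\in\B^\bullet$, and this pulls back to $t^e$ times a unit. The claim follows.

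By purity of the branch locus $M'\to X'$ is a finite unramified covering. Hence $M'\times_{X'}\B$ is a finite disjoint union of copies of $\B$, on which $\Lambda$ acts with quotient $M$. A branch of the period map singles out one copy. If $\Gamma_1$ is its stabilizer, then the period map identifies $M$ with $\Gamma_1\backslash\B$, and $\Gamma\subset\Gamma_1$. Choose a dense Zariski open subset of $M^\circ$ over which $\Gamma_1$ acts freely and the quotient map from $\V^\circ$ is a submersion. Its fundamental group maps onto $\Gamma_1$. Its loops lift to $\V^\circ$, because the fibers of the quotient map are connected. So $\Gamma=\Gamma_1$.

Now $\overline M$ and $(\Gamma\backslash\B)^*$ are both the normalization of $X^*$ in the function field of $M$, so they coincide. The last assertion follows from Lemma \ref{lem:git} and Proposition \ref{prop:finite}.
\end{proof}

\section{The monodromy group}\label{sec:group}

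In Section \ref{subsec:lattice} we compute the lattice $L$, and in Section \ref{subsec:full} we prove that $\Gamma$ is its full unitary group. In Section \ref{subsec:heawood} we pass to the lattice of the Heawood graph.

We write $p=1+i$. A Hermitian $\G$-lattice $N$ is \emph{$p$-modular} if its dual is $p^{-1}N$. If all inner products of a lattice are divisible by $p$, then every $p$-modular sublattice is an orthogonal summand. A \emph{root} is a vector $r$ of norm $2$, and
\[
R_r(x)=x-p^{-1}\ip xr\,r
\]
is the reflection in $r$ with eigenvalue $i$. The lattice $D_4$ is spanned by two roots with inner product $\pm p$. It is $p$-modular. Its unitary group is $G_8$, which is generated by the reflections in these two roots and is transitive on the $24$ roots.

\subsection{The lattice}\label{subsec:lattice}

We take the Fermat pair $(x_0^3+\dots+x_3^3,\,x_0)$ as base point. Then $Y$ is the Milnor fiber of a Brieskorn--Pham singularity with exponents $(3,3,3,4)$, whose homology is as follows \cite{Pham,AGV}. Let $N_m=\Z[u]/(1+u+\dots+u^{m-1})$, with the bilinear form $s_m$ for which $s_m(u^a,u^b)$ is $1$ if $b\equiv a$, is $-1$ if $b\equiv a+1$, and is $0$ otherwise. Then $H_3(Y,\Z)=N_3^{\otimes3}\otimes N_4$, and up to sign the intersection form is the tensor product of the forms $s_m$ minus its transpose. Rotation of a coordinate acts as multiplication by $u$ in the corresponding factor, and a permutation of $x_1,x_2,x_3$ permutes the factors up to sign. For a monomial $\mu\in N_3^{\otimes3}$, the sublattice $\mu\otimes N_4$ vanishes along a suitable path to a general point of $\Delta_S$.

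Projecting to the eigenspace we get $L=\G\otimes N_3^{\otimes3}$. Put $e_{abc}=u^a\otimes u^b\otimes u^c$ for $a,b,c\in\Z/3$, and $\sigma=s_3^{\otimes3}$. After rescaling the form, and inverting $u$ if necessary, we have
\begin{equation}\label{eq:gram}
\ip xy=p\,\sigma(x,y)+\bar p\,\sigma(y,x)\qquad(x,y\in N_3^{\otimes3}).
\end{equation}
All inner products in $L$ are divisible by $p$. The $e_{abc}$ are roots, and the $R_{e_{abc}}$ are the monodromies of meridians of $\Delta_S$. The rotations and permutations of $x_1,x_2,x_3$ also lie in $\Gamma$, since they can be joined to the identity in $\mathrm{GL}_3$.

The nine roots with $a+b+c=0$ fall into three triples
\[
\{e_{000},e_{111},e_{222}\},\qquad\{e_{120},e_{201},e_{012}\},\qquad\{e_{210},e_{021},e_{102}\}.
\]
By \eqref{eq:gram} roots in different triples are orthogonal, and the first two roots of each triple span a copy of $D_4$. Let $K\cong D_4^{\oplus3}$ be the sum of these copies. The $e_{abc}$ with $a,b,c\in\{0,1\}$ form a basis of $L$. Expanding in this basis, we see that the three triples have the same sum
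\[
v=-(e_{100}+e_{010}+e_{001}+e_{110}+e_{101}+e_{011}),
\]
which is a primitive vector. Put $L^\#=\{x\in H\mid\ip xL\subset p\G\}$.

\begin{lemma}\label{lem:lattice}
We have $L=K\oplus(\G v+\G v')$, where $v$ and $v'$ are isotropic and $\ip v{v'}=2$. Moreover $L^\#/L\cong\mathbb F_2^2$, and the rotation of $x_1$ permutes its three nonzero elements cyclically.
\end{lemma}

\begin{proof}
By \eqref{eq:gram}, $\ip{e_{abc}}v$ equals $0$, $2i$ or $-2i$ according as $a+b+c$ is $0$, $1$ or $2$. So $v$ is isotropic, it lies in $K^\perp$, and $\ip Lv=2\G$. As $L=K\oplus K^\perp$, we can complete $v$ to a basis $v,v'$ of $K^\perp$ with $\ip v{v'}=2$. The norm of $v'$ is even. Hence $L^\#=K\oplus p^{-1}K^\perp$ and $L^\#/L\cong\mathbb F_2^2$.

Let $v_0=v,v_1,v_2$ be the images of $v$ under the rotations of $x_1$. The $v_j/p$ are nonzero in $L^\#/L$ and have sum zero, so they are its three nonzero elements. They are isotropic, so all norms in $L^\#$ are even. Applied to $v'/p$, this gives $\ip{v'}{v'}\in4\Z$. Adding a multiple of $v$ makes $v'$ isotropic.
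\end{proof}

\begin{lemma}\label{lem:torsion}
On $L^\#/L$ the meridians of $\Delta_S$ act trivially and those of $\Delta_D$ act nontrivially. The local system $L^\#/L$ on $\V^\circ$ is isomorphic to the local system of $2$-torsion points of the Jacobian of $D$.
\end{lemma}

\begin{proof}
The formula for $R_r$ shows that a reflection in a root of $L$ acts trivially on $L^\#/L$. The space $\V^\circ$ is a fiber bundle over the simply connected space of nonzero $\ell$, so we may fix $\ell=x_0$. The action then factors through the fundamental group of the space of $F$ for which $D$ is smooth. This is the fundamental group $\Pi$ of the space of smooth ternary cubic forms. It is generated by meridians, which are all conjugate and act with order at most two. By Lemma \ref{lem:lattice} the image in $\mathrm{GL}_2(\mathbb F_2)=\mathfrak S_3$ contains an element of order three. So the image is $\mathfrak S_3$ and the meridians act as transpositions.

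The central loop given by scaling the cubic form acts trivially, since $\mathfrak S_3$ has trivial center. By Dolgachev and Libgober \cite{DL} the quotient of $\Pi$ by this loop is an extension of $\mathrm{SL}(H_1(D,\Z))$ by the Heisenberg group of order $27$, whose abelianization is the standard module $\mathbb F_3^2$. This module is irreducible, so the Heisenberg group maps trivially to $\mathfrak S_3$. Up to conjugation the only surjection $\mathrm{SL}_2(\Z)\to\mathfrak S_3$ is reduction modulo two.
\end{proof}

\subsection{The full unitary group}\label{subsec:full}

We now come to the main result. The way in which translations are produced from reflections in its proof is due to Allcock \cite{All}.

\begin{theorem}\label{thm:main}
We have $\Gamma=\mathrm{PU}(L)$, where $L\cong D_4^{\oplus3}\oplus\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. The period map is an isomorphism $\overline M\cong(\mathrm{PU}(L)\backslash\B)^*$, and $A\to R$ is an isomorphism of graded rings. There are two cusps, given by the two special pairs. The moduli space $M^\circ$ is the complement in $\mathrm{PU}(L)\backslash\B$ of the images of two mirrors, belonging to reflections of order four and two.
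\end{theorem}

\begin{proof}
The vector $v''=e_{000}+e_{120}+v-v'$ is primitive and isotropic, with $\ip L{v''}=p\G$. So it is not equivalent to $v$, and $\Lambda$ has at least two cusps. By Proposition \ref{prop:uniform} the subgroup $\Gamma$ has at most two. Hence both groups have exactly two cusps, and they have the same orbits on rational isotropic lines. In particular $\Lambda=\Gamma\Lambda_v$, and it suffices to prove $\Gamma_v=\Lambda_v$.

It also follows that the special pairs map to the two cusps. By the proof of Proposition \ref{prop:finite}, the cusp of a special pair is that of its vector $\rho$. Both special pairs lie on $\Delta_D$, so $\rho$ is fixed by a meridian of $\Delta_D$. By Lemma \ref{lem:torsion}, $\Gamma_v$ therefore contains an element that acts nontrivially on $L^\#/L$.

Identify $\Lambda_v$ with the stabilizer of the vector $v$ in $\mathrm U(L)$. Let $N\subset\Gamma_v$ be generated by the nine reflections $R_{e_{abc}}$ with $a+b+c=0$, the rotation that adds $(1,2,0)$ to the indices, and the transposition of $x_1$ and $x_2$. The last two generators fix each $v_j$ up to sign, so $N$ acts trivially on $L^\#/L$ and $N\ne\Gamma_v$. It remains to prove that $N$ has index at most two in $\Lambda_v$.

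The last two generators induce all permutations of the three triples. Hence $N$ maps onto the unitary group $G_8\wr\mathfrak S_3$ of $v^\perp/\G v\cong K$. An element of $\Lambda_v$ that acts trivially on this lattice has the form
\[
T_{a,c}(x)=x+\ip xv\,a-\ip xa\,v+c\ip xv\,v,\qquad a\in p^{-1}K,\quad c+\bar c=-\ip aa,
\]
and $a$ is additive under composition. The third root of each triple is $r+v$, where $r$ is a root of the corresponding copy of $D_4$. The product $R_{r+v}R_r^{-1}$ lies in $N$, and evaluating it on $v'$ shows that it is a $T_{a,c}$ with $a=-r/p$. Its conjugates under $G_8^3$ generate a group in which every $a\in p^{-1}K$ occurs. So $\Lambda_v$ is the product of $N$ and the central group of the $T_{0,c}$ that preserve $L$. These are given by $c\in\frac i2\Z$. The commutator of $T_{a,*}$ and $T_{b,*}$ is $T_{0,c}$ with $c=\pm2i\operatorname{Im}\ip ab$. For $a=e_{000}/p$ and $b=e_{111}/p$ we have $\ip ab=-p/2$, so $c=\pm i$. Thus $N$ has index at most two, and $\Gamma=\Lambda$.

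By Proposition \ref{prop:uniform}, $\wp$ is an isomorphism. The ring $R$ is finite over $A$, and the two rings have the same homogeneous fractions of degree zero. As $A$ has a homogeneous fraction of degree one, they have the same field of fractions. Since $A$ is normal, $A=R$. Finally, by Lemma \ref{lem:exponents} each of the two prime divisors in $\overline M-M^\circ$ lies in the closure of the image of a mirror $\delta^\perp$, and so equals it.
\end{proof}

\subsection{A modular interpretation of the Heawood ball}\label{subsec:heawood}

Take one generator of norm $2$ for each point $x$ and each line $l$ of $\PP^2(\mathbb F_2)$. Put $\ip lx=p$ if $x\in l$, and let all other pairs of distinct generators be orthogonal. The \emph{Heawood lattice} $L_H$ is the quotient of this Hermitian $\G$-module by its radical, as in \cite{BM}. We recall why it is the $p$-modular lattice of signature $(7,1)$.

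\begin{lemma}\label{lem:heawood}
The lattice $L_H$ is isometric to $L+\G\,v/p$.
\end{lemma}

\begin{proof}
The vector $w=\bar p\,l-\sum_{x\in l}x$ is orthogonal to all points and has inner product $-\bar p$ with all lines. So it does not depend on $l$, and it has norm $-2$. Together with the seven points it spans a sublattice of signature $(7,1)$ and determinant $-2^8$. The lines enlarge this sublattice by the extended Hamming code, which has $2^4$ elements. So $L_H$ has determinant $-2^4$, and as its inner products are divisible by $p$, it is $p$-modular.

Take three noncollinear points, and through each of them the line that misses the other two. These six roots span a summand $D_4^{\oplus3}$. Its complement is $p$-modular of rank two and determinant $-2$. Since $2$ is a norm from $\G$, the complement has a primitive isotropic vector $e$. Choose $f$ in it with $\ip ef=\bar p$, and add a multiple of $e$ to make $f$ isotropic. By Lemma \ref{lem:lattice} the lattice $L+\G\,v/p$ has the same description, with $e=v/p$ and $f=v'$.
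\end{proof}

We identify the two lattices and write $L_H=K\oplus(\G e+\G f)$. Let $\Gamma_0\subset\mathrm{PU}(L_H)$ be the stabilizer of the class of $f$ in $L_H/pL_H$.

\begin{theorem}\label{thm:heawood}
The period map identifies the moduli space of triples $(S,P,\eta)$, where $(S,P)$ is a smooth cubic pair and $\eta$ is a point of order two on the Jacobian of $S\cap P$, with a Zariski open subset of $\Gamma_0\backslash\B$. The group $\Gamma_0$ has index $119$ in $\mathrm{PU}(L_H)$. The ball quotient $\mathrm{PU}(L_H)\backslash\B$ is unirational.
\end{theorem}

\begin{proof}
We have $L=\{x\in L_H\mid\ip xf\in2\G\}$. So $\Gamma_0$ consists of the isometries that preserve both $L$ and $L_H$. In other words, it is the stabilizer in $\mathrm{PU}(L)$ of the element $v/p$ of $L^\#/L$. The first assertion now follows from Theorem \ref{thm:main} and Lemma \ref{lem:torsion}.

Half the norm induces a quadratic form on $L_H/pL_H=\mathbb F_2^8$. It is the sum of three anisotropic planes and one hyperbolic plane, so it has $(2^4+1)(2^3-1)=119$ nonzero singular vectors. We show that they form one orbit. Define $T_{a,c}$ as before, with $e$ in place of $v$. For every $a\in p^{-1}K$ it preserves $L_H$ if we take $c=-\ip aa/p$, and it sends $f$ to $f+pa$ modulo $e$. So the singular vectors with nonzero $f$-coordinate lie in one orbit. The same holds with $e$ and $f$ interchanged, and the two sets share the class of $e+f+r$ for a root $r\in K$. A nonzero class in $K/pK$ acquires a nonzero $e$-coordinate under a suitable $T_{a,c}$. Hence the index is $119$.

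Finally, every triple occurs in the family
\[
F=x_2^2x_3-x_1(x_1^2+ax_1x_3+bx_3^2)+x_0Q,\qquad\ell=x_0,
\]
where $a,b\in\C$, $Q$ is a quadratic form, and $\eta$ is the difference of the two points of $D$ on $x_1=0$. The base of this family is an affine space. So $\Gamma_0\backslash\B$ is unirational, and so is its image $\mathrm{PU}(L_H)\backslash\B$.
\end{proof}

\begin{remark}
The next $p$-modular Lorentzian lattice is $L_H\oplus D_4$, whose reflection group in $\mathrm{PU}(9,1)$ was studied by Basak \cite{Bas}. Theorem \ref{thm:heawood} describes a sub-ball of codimension two in his ball. Our construction does not extend to the whole of it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{All} D. Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. 103 (2000).

\bibitem{ACT} D. Allcock, J. Carlson and D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002).

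\bibitem{ACT3} D. Allcock, J. Carlson and D. Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011).

\bibitem{Arn} V. I. Arnold, \emph{Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes}, Russian Math. Surveys 33 (1978).

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{AS} M. Artebani and A. Sarti, \emph{Symmetries of order four on K3 surfaces}, J. Math. Soc. Japan 67 (2015).

\bibitem{BB} W. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem{Bas} T. Basak, \emph{A new complex reflection group in $PU(9,1)$ and the Barnes-Wall lattice}, arXiv:1804.05778.

\bibitem{BM} T. Basak and J. McCammond, \emph{Lorentzian lattices from graphs}, arXiv:2611.35602.

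\bibitem{Bri} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971).

\bibitem{CHL} W. Couwenberg, G. Heckman and E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005).

\bibitem{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem{DL} I. Dolgachev and A. Libgober, \emph{On the fundamental group of the complement to a discriminant variety}, in: Algebraic Geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981.

\bibitem{Engel} P. Engel, \emph{A modular interpretation of $PU(I^{\mathcal E}_{12,1})\backslash\mathbb B^{12}$}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

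\bibitem{EV} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

\bibitem{GM} P. Gallardo and J. Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. 32 (2019).

\bibitem{Giv} A. B. Givental, \emph{Twisted Picard--Lefschetz formulas}, Funct. Anal. Appl. 22 (1988).

\bibitem{HL} G. Heckman and E. Looijenga, \emph{Hyperbolic structures and root systems}, arXiv:1003.5522.

\bibitem{Kondo} S. Kond\=o, \emph{A complex hyperbolic structure for the moduli space of curves of genus three}, J. Reine Angew. Math. 525 (2000).

\bibitem{L78} E. Looijenga, \emph{On the semi-universal deformation of a simple-elliptic hypersurface singularity II: the discriminant}, Topology 17 (1978).

\bibitem{L03} E. Looijenga, \emph{Compactifications defined by arrangements I: the ball quotient case}, Duke Math. J. 118 (2003).

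\bibitem{LS3} E. Looijenga and R. Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. 143 (2007).

\bibitem{LS} E. Looijenga and R. Swierstra, \emph{On period maps that are open embeddings}, J. Reine Angew. Math. 617 (2008).

\bibitem{Pham} F. Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France 93 (1965).

\bibitem{Tim} K. Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. 379 (1987).

\end{thebibliography}

\end{document}
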